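\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{paralist}
\spnewtheorem{fact}{Fact}{\bfseries}{\itshape}
\let\doendproof\endproof
\renewcommand\endproof{~\hfill$\qed$\doendproof}
\DeclareMathOperator{\flex}{flex}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\debt}{debt}
\DeclareMathOperator{\legs}{legs}
\DeclareMathOperator{\dist}{dist}

\title{Inflexible Edges in Orthogonal Drawings:\\
Subexponential Time and Arbitrary Bend Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\pagestyle{plain}
\maketitle

\begin{abstract}
The problem \textsc{FlexDraw} asks whether a planar graph of maximum
degree~4 has a planar orthogonal drawing that respects a given bound
on the number of bends of each edge. In \textsc{OptimalFlexDraw} the
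bounds are replaced by costs. Let $k$ be the number of edges that have
an endpoint of degree~4 and whose first bend is not free. Bläsius,
Lehmann and Rutter solved \textsc{FlexDraw} in $2^k n^{O(1)}$ time and
asked whether \textsc{OptimalFlexDraw} with convex costs is
fixed-parameter tractable.

We solve \textsc{FlexDraw} in $2^{O(\sqrt k\log k)}\,n^2\log^2 n$
time. We also answer their question affirmatively, without assuming
convexity: \textsc{OptimalFlexDraw} with arbitrary monotone costs can
be solved in $2^{O(k\log k)}n^{O(1)}$ time. Under the Exponential Time
Hypothesis, both exponents are optimal up to the factor $\log k$.
\end{abstract}

\section{Introduction}

An orthogonal drawing represents each edge by a chain of horizontal
and vertical segments, and its quality depends largely on the bends
between them. In the problem \textsc{OptimalFlexDraw} we are given a
\emph{4-planar graph} $G$, i.e., a planar graph of maximum degree~4,
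with $n$ vertices. Each edge $e$ has a monotone (non-decreasing)
function $\cost_e\colon\mathbb N_0\to\mathbb Q\cup\{\infty\}$, and
drawing $e$ with $\beta$ bends costs $\cost_e(\beta)$. We seek a
cheapest planar orthogonal drawing over all embeddings. The decision
problem \textsc{FlexDraw} is the case where $\cost_e(\beta)$ is $0$ up
to a threshold $\flex(e)$ and $\infty$ beyond it. An edge is
\emph{inflexible} if $\cost_e(1)>\cost_e(0)$. It is \emph{critical}
if, in addition, it has an endpoint of degree~4.

For a fixed embedding and convex costs, Tamassia~\cite{Tam} reduces
the problem to a flow computation. With a variable embedding,
\textsc{FlexDraw} is NP-hard when all edges are inflexible~\cite{GT}.
It is polynomial for maximum degree~3~\cite{DLV} and when no edge is
inflexible~\cite{BKRW}. In the latter case \textsc{OptimalFlexDraw} is
polynomial as well, provided that the costs are convex~\cite{BRW}.

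Bläsius, Lehmann and Rutter~\cite{BLR} solve \textsc{FlexDraw} with
$k$ critical edges in $O(2^k\cdot n\cdot T_{\mathrm{flow}}(n))$ time,
where $T_{\mathrm{flow}}(n)$ is the time for a planar maximum flow
with multiple sources and sinks. To our knowledge, this is still the
best known dependence on $k$. They leave open whether
\textsc{OptimalFlexDraw} with convex costs is fixed-parameter
tractable (FPT) in the number of inflexible edges. The obstacle is
that a few such edges can push linearly many subgraphs into a range
where their costs are not convex.

Other parameters have also been studied. Minimizing the total number
of bends takes time single-exponential in the number of degree-4
vertices~\cite{DL}; see Ortali~\cite{Ort} for a recent result on
bendless drawings of series-parallel graphs with this parameter. Bend
minimization is FPT in the number of bends plus the number of vertices
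of degree at most~2~\cite{DDLMO}. With respect to treewidth it is in
XP~\cite{DLM} and W[1]-hard~\cite{JKK}.

\paragraph{Contribution \& Outline.}

We strengthen the algorithmic result of~\cite{BLR} in both running
time and generality. Following the preliminaries in
Section~\ref{sec:prelim}, we show in Section~\ref{sec:lower} what can
be hoped for. Under the Exponential Time Hypothesis (ETH), the
dependence on $k$ cannot be $2^{o(\sqrt k)}$ for \textsc{FlexDraw} or
$2^{o(k)}$ for \textsc{OptimalFlexDraw}.

In Section~\ref{sec:general} we use the framework of~\cite{BLR} to
reduce both problems to triconnected plane graphs.
Section~\ref{sec:subexp} contains our first main result, an algorithm
for \textsc{FlexDraw} with running time
$2^{O(\sqrt k\log k)}n^2\log^2n$ (Theorem~\ref{thm:flex}). It shrinks
each triconnected instance to size $k^{O(1)}$ and then cuts it along
shortest paths, adapting the Voronoi separators of Marx and
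Pilipczuk~\cite{MP}. Section~\ref{sec:fpt} contains the second, an
algorithm for \textsc{OptimalFlexDraw} with running time
$2^{O(k\log k)}n^{O(1)}$ (Theorem~\ref{thm:opt}), which settles the
question of~\cite{BLR}. Here we show that all cycles that can force a
costly bend lie in a subgraph of treewidth $O(k)$, which makes
convexity unnecessary. In both cases a factor $\log k$ remains between
the exponents of the upper and the lower bound.

\section{Preliminaries}\label{sec:prelim}

We assume that $G$ is connected and that $k\ge2$ is an upper bound on
its number of critical edges. Costs can be evaluated and added in
constant time. Our running times refer to computing the optimal cost.
All steps are constructive, so a drawing can be recovered with
polynomial overhead.

\subsection{Orthogonal Representations \& Compositions}

The \emph{rotation} $\rot(\cdot)$ of a directed curve is its total
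turning in units of $90^\circ$, with right turns counted positively. A
simple closed curve has rotation $4$ if it is clockwise and $-4$
otherwise. A \emph{corner} of a plane graph is the gap between two
consecutive edges at a vertex. An \emph{(orthogonal) representation}
consists of an embedding, an integer angle $\alpha(c)\ge1$ for each
corner $c$, and an integer rotation for each directed edge, which
changes sign under reversal. The angles at each vertex must sum to~4.
The boundary of each face, traversed with the face on the right, must
have rotation $4$ ($-4$ for the outer face), where $c$ contributes
$2-\alpha(c)$. Every representation has a drawing in which each edge
$e$ has $|\rot(e)|$ bends, and for monotone costs it suffices to
consider such drawings~\cite{Tam}.

An \emph{$st$-graph} is a graph with two \emph{poles} $s,t$ that
becomes biconnected and planar when $st$ is added. Its representations
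must have both poles on the outer face, whose boundary then consists
of a \emph{left} and a \emph{right boundary} from $s$ to $t$. A
representation has \emph{type} $(\sigma,\tau,\rho)$ if the outer
angles at $s$ and $t$ are $5-\sigma$ and $5-\tau$, and the left
boundary has rotation $\rho$. Exchanging the poles replaces $\rho$ by
$\bar\rho=\sigma+\tau-2-\rho$. The \emph{number of bends} of the type
is $\max\{|\rho|,|\bar\rho|\}$. Seen from outside, the $st$-graph is a
\emph{thick edge}: it occupies $\sigma$ and $\tau$ consecutive
directions at its ends, and its two sides have rotations $\rho$ and
$-\bar\rho$.

Let $B$ be a block of $G$ that is not a bridge, and let $st$ be an
edge of $B$. The SPQR-tree builds $B$ from single edges by
\emph{compositions}, each of which replaces the edges of a
\emph{skeleton} by $st$-graphs. The skeleton is a path of two edges
(\emph{series}), two parallel edges (\emph{parallel}), or a
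triconnected graph minus the edge between its poles (\emph{rigid}).
The last step composes $st$ and $B-st$ in parallel. All embeddings
with $st$ on the outer face are obtained by trying both embeddings of
each rigid skeleton and the constantly many orders of parallel
components.

A vertex is \emph{restricted} if it has degree~2 in each of two
blocks. A representation of an $st$-graph is \emph{restricted} if no
restricted vertex other than a pole has angle~2. We use the following
known facts.

\begin{fact}[{\cite[Section~4]{BLR}}]\label{fact:blocks}
The optimal cost of $G$ can be computed in $O(n^2)$ time if one knows,
for every block $B$, edge $st$ of $B$ and pair $\sigma,\tau$, the
minimum cost of a restricted representation of $B$ with $st$ on the
outer face and type $(\sigma,\tau,\cdot)$.
\end{fact}

\begin{fact}[{\cite{BKRW}, \cite[Sections~2.3 and~5]{BLR}}]
\label{fact:comp}
The representations of a composition arise from the representations of
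its skeleton with thick edges by substituting, for each thick edge,
any representation of the same type of the corresponding $st$-graph.
For series and parallel compositions, given costs for the types with
at most $M$ bends, the cheapest restricted combination for every
resulting type can be computed in $O(M^2)$ time.
\end{fact}

\subsection{Potentials}

A \emph{link system} is a connected plane multigraph in which each
edge $a=(p,q)$ has a finite non-empty set $S_a\subset\mathbb Z$. We
call its vertices \emph{nodes} and its edges \emph{links}. A
\emph{potential} $\phi$ assigns integers to the nodes. It is a
\emph{solution} if $\phi(q)-\phi(p)\in S_a$ for every link $a=(p,q)$.
A \emph{hole} of $a$ is an integer between $\min S_a$ and $\max S_a$
that is not in $S_a$. Filling all holes gives the \emph{relaxation}.

Give the arc $(p,q)$ length $\max S_a$ and the arc $(q,p)$ length
$-\min S_a$. The relaxation is solvable if and only if no simple cycle
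has negative length. For size $\ell$ it can be solved in
$O(\ell\log^2\ell)$ time~\cite{KMW}. We also use the usual duality
between planar flows and potentials (see~\cite{MN}): integers on the
links are the differences of a potential if and only if their signed
sum around every bounded face is~$0$.

\subsection{Treewidth \& Carvings}\label{sec:width}

A planar graph with $\ell$ vertices has treewidth $O(\sqrt\ell)$.
Removing leaves and suppressing degree-2 vertices shows that a planar
graph consisting of a forest and at most $\mu\ge1$ further edges has
treewidth $O(\sqrt\mu)$. In a graph of treewidth $w$ with some marked
vertices, one can delete $w+1$ vertices so that each component keeps
at most half of the marks. The \emph{face distance} of two vertices of
a plane graph is the least number of steps between them, where a step
joins two vertices of a common face. A connected plane graph of face
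diameter $r$ is $O(r)$-outerplanar and thus has treewidth $O(r)$.
See~\cite{Bod,CFK} for these facts.

A \emph{carving} of a graph is a tree with inner nodes of degree~3
whose leaves are the vertices. Each tree edge defines a cut, and the
\emph{width} is the largest size of such a cut. Graphs of bounded
degree and treewidth $w$ have carvings of width $O(w)$~\cite{TSB}. For
a biconnected planar graph, one can compute in polynomial time a
carving of minimum width in which both sides of every cut are
connected~\cite{ST}.

\section{Grids with Inflexible Edges}\label{sec:lower}

In this section we prove the two lower bounds. A \emph{labeled grid}
$Q$ is a link system on the grid $\{0,\dots,N\}^2$ in which every set
is $\{0\}$, $\{\pm1,\pm2\}$ or $\{0,\pm1,\pm2\}$. Links of the last
kind are \emph{free}. We require the links at $(0,0)$ and $(N,N)$ to
be free. Reducing a solution modulo~3 gives a solution with values in
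$\{0,1,2\}$, and we may then set both of these corners to~$0$.

\begin{lemma}\label{lem:grid}
Unless ETH fails, solvability of labeled grids cannot be decided in
$2^{o(N)}$ time.
\end{lemma}
\begin{proof}
Under ETH, 3-colorability of graphs with $N_0$ vertices and edges
cannot be decided in $2^{o(N_0)}$ time~\cite{IPZ}. Draw each vertex as
a horizontal segment in its own row and each edge as a vertical
segment in its own column. Replace each crossing by the constant-size
planar gadget of Garey et al.~\cite{GJS}, which passes two arbitrary
colors across each other. This yields an equivalent planar graph as a
minor of a grid of side length $O(N_0)$. Label contracted edges with
$\{0\}$ and retained edges with $\{\pm1,\pm2\}$, and make all other
edges free. The solutions with values in $\{0,1,2\}$ induce exactly
the 3-colorings of the minor.
\end{proof}

To turn a grid into a drawing instance, we \emph{frame} it. We extend
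it to a larger grid by two concentric cycles and forbid bends on the
inner one of these, called $Z$. We may also replace edges $pq$ of the
original grid by \emph{gadgets}. A gadget is obtained from a
triconnected 4-planar graph by replacing an edge $xy$ with pendant
edges $px$ and $yq$. Its poles have degree~1, so its two boundaries
have the same rotation, which we regard as $\rot(pq)$.

\begin{lemma}\label{lem:frame}
In every representation of finite cost of a framed grid, there is a
potential $\phi$ with $\rot(pq)=\phi(q)-\phi(p)$ for all edges of the
original grid. Conversely, the differences of any potential on the
larger grid are the rotations of a representation, provided that each
gadget can realize its value.
\end{lemma}
\begin{proof}
The larger grid is a subdivision of a triconnected graph. The
embedding is thus unique up to mirroring, flipping gadgets, and the
choice of the outer face. All vertices on and within $Z$ have
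degree~4. Hence $Z$ turns as in the usual drawing of the grid, and the
sign of its rotation puts the original grid on its bounded side. Each
cell there has four right angles, so the rotations of its four sides
sum to~$0$. This gives $\phi$. For the converse, keep the angles of
the usual drawing.
\end{proof}

\begin{theorem}\label{thm:lower}
Unless ETH fails, \textsc{FlexDraw} cannot be solved in
$2^{o(\sqrt k)}n^{O(1)}$ time, and \textsc{OptimalFlexDraw} cannot be
solved in $2^{o(k)}n^{O(1)}$ time.
\end{theorem}
\begin{proof}
Let $Q$ be a labeled grid. For \textbf{\textsc{FlexDraw}}, take the
wheel with center $u$ and rim $v_1v_2v_3v_4$, and replace $uv_1$ by
$pu$ and $v_1q$. Set $\flex(uv_3)=1$ and $\flex(uv_4)=3$, and make all
other edges inflexible. Suppose that $puv_2v_1q$ is the right
boundary. It turns right at $u$ and cannot turn left at the degree-3
vertices $v_2,v_1$, so $\rot(pq)\ge1$. In the same way, the left
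boundary $puv_4v_1q$ gives $\rot(pq)\le-1+3=2$. Both values occur:
place $v_1,v_2,v_3,v_4,u,p$ at
$(0,0),(0,1),(1,1),(1,0),(0,2),(-1,2)$, and $q$ at $(0,-1)$ or
$(-1,0)$. Together with its mirror image, the gadget realizes exactly
$\{\pm1,\pm2\}$.

Frame $Q$ and use this gadget for the links labeled $\{\pm1,\pm2\}$.
Give flexibility~$0$ to the links labeled $\{0\}$ and to $Z$, and
flexibility~2 to all remaining edges. By Lemma~\ref{lem:frame}, with
potential $0$ outside $Q$, there is a valid drawing if and only if $Q$
is solvable. We have $n,k\in O(N^2)$, so Lemma~\ref{lem:grid} gives
the first claim.

For \textbf{\textsc{OptimalFlexDraw}}, direct the edges of $Q$ towards
larger coordinates. Choose $z\in O(N^2)$ directed paths from $(0,0)$
to $(N,N)$ that cover all edges, and let $w_e\ge1$ of them use $e$.
Set
\[
\cost_e(\beta)=w_e\max\{\beta-1,0\}+
\begin{cases}0&\text{if }\beta-4\in S_e,\\1&\text{otherwise.}\end{cases}
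\]
This function is monotone, and $\cost_e(0)=\cost_e(1)$. Add a row and
a column to $Q$, route a path $P$ from $(0,0)$ to $(N,N)$ through
them, forbid bends on $P$, and frame the result. Replace one edge $pq$
of $P$ by the gadget obtained from the antiprism over a cycle
$x_1\dots x_{8N}$ at the edge $x_1x_{8N}$, and forbid bends on
$px_1\dots x_{8N}q$. All other edges have cost~$0$.

Every $x_i$ has degree~4, so the gadget has rotation $\pm8N$. Both
values occur. Indeed, its unbendable edges contain no cycle, so the
face equations can be satisfied using a dual spanning tree of the
other edges.

A representation of finite cost now gives a potential with
$\phi(N,N)-\phi(0,0)=8N$, after negating $\phi$ if necessary. Let
$\delta_e$ be its difference along $e$. The cost is at least
\[
\sum_{e\in Q}w_e(\delta_e-1)=z(8N-2N)=6zN.
\]
Equality holds if and only if $\delta_e-4\in S_e$ for all $e$, that
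is, if $\phi(i,j)-4(i+j)$ solves $Q$. Conversely, a solution of $Q$
that vanishes at $(0,0)$ and $(N,N)$ gives such a potential on $Q$. We
extend it by $8N$ on the part of $P$ after the gadget and by $0$
elsewhere. Thus cost $6zN$ is attainable if and only if $Q$ is
solvable. Here $n\in O(N^2)$ and $k\in O(N)$.
\end{proof}

\section{The General Algorithm}\label{sec:general}

We first express representations by potentials and bound how far a
path can be turned. We use this to control the rotations of
$st$-graphs, and then reduce both problems to rigid skeletons.

\subsection{The Ring Graph}

Let $H$ be a connected plane graph of maximum degree~4. Its
\emph{ring graph} $D$ has a node for each end of each edge. An
\emph{edge link} joins the two ends of an edge. A \emph{corner link}
joins the two ends that bound a corner, and is directed
counter-clockwise around the vertex. The corner links at a vertex form
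its \emph{ring}.

Replacing each vertex of a drawing of $H$ by a tiny square gives a
drawing of $D$. In it, an edge link has the rotation of its edge, the
link of a corner $c$ has rotation $-\alpha(c)$, and the turns at the
nodes do not depend on the drawing. The equations of a representation
prescribe the rotation around each face of $D$. Fix any representation
of $H$, with link rotations $\rot_0$. The integer solutions of the
equations are then exactly the assignments
\begin{equation}\label{eq:pot}
\rot(p,q)=\rot_0(p,q)+\phi(q)-\phi(p),
\end{equation}
where $\phi$ is a potential on $D$.

\emph{Bounds} for $H$ consist of a non-empty interval for the rotation
of each edge and a lower bound $m(c)\ge1$ for each angle. We require
that the sum $m(v)$ of the lower bounds at a vertex $v$ is at most~4.
The \emph{arcs} of $D$ are the corner links and the two orientations
of each edge link. The \emph{capacity} $\capa(\cdot)$ of an arc is the
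largest rotation the bounds allow for it; for a corner link this is
$-m(c)$. All paths and cycles are simple and use no link twice. The
capacity of a directed path or cycle is the sum of the capacities of
its arcs and the turns at its inner nodes. A directed cycle $C$ is
\emph{violated} if $\capa(C)<\rot_0(C)$, where $\rot_0(C)=\pm4$.
By~\eqref{eq:pot}, the bounds are difference constraints with arc
lengths $\capa-\rot_0$. Hence the bounds on any subgraph of $D$ can be
satisfied if and only if it contains no violated cycle. A ring is
never violated.

A \emph{passage} of a directed path or cycle is a sequence of corner
links between two consecutive edge links. It passes a vertex $v$ of
$H$ and uses the corners on its right. The edges at $v$ strictly on
its left are its \emph{legs}. We write $\legs(C)$ for the total number
of legs of the passages of $C$. Counting legs of cycles is a familiar
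tool for graphs of maximum degree~3~\cite{RNN}. We use it in the
following form.

Direct each edge of $H$ and give each of its ends a \emph{thickness}
in $\{1,2,3\}$. An end of thickness $\sigma$ puts a \emph{bulk} of
$\sigma-1$ into the corner to the right of the edge. A map
$\debt\colon E(H)\to\mathbb N_0$ is a \emph{debt function} for given
bounds if there are thicknesses and a map
$\lambda\colon V(H)\to[-\frac12,\frac12]$ with the following
properties.
\begin{compactenum}[(D1)]
\item Each $m(c)$ is at least $1$ plus the bulks in $c$, and
$m(v)\le2\lambda(v)+3$ for each vertex $v$.
\item If $e=vw$ has thicknesses $\sigma,\tau$ and interval $[x,y]$,
then
\[
\min\{y,\ \sigma+\tau-2-x\}\ge\lambda(v)+\lambda(w)-\debt(e).
\]
\end{compactenum}
The debt of a path or cycle in $D$ is the total debt of its edge
links.

\begin{lemma}\label{lem:cap}
For every debt function the following holds.
\begin{compactenum}[(i)]
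\item Each directed cycle $C$ other than a ring has
$\capa(C)\ge\legs(C)-\debt(C)$.
\item If all thicknesses are $1$ and a directed path $P$ from the ring
of $v$ to the ring of $w$ begins and ends with an edge link, then
$\capa(P)\ge\lambda(v)+\lambda(w)-\debt(P)$.
\item Each directed path $P$ has $\capa(P)\ge-\debt(P)-9$.
\end{compactenum}
\end{lemma}
\begin{proof}
A passage at $v$ with $b$ legs begins and ends with a right turn and
has $b+1$ corners on its left. By (D1) it contributes
\[
2-m(v)+\sum_{c\text{ on the left}}m(c)\ \ge\
b-2\lambda(v)+(\text{bulks on the left}).
\]
An edge traversed against its direction has its bulks on the left. We
credit them to the edge instead of the passages. By (D2), each
traversed edge $e=vw$ then contributes at least
$\lambda(v)+\lambda(w)-\debt(e)$, and each passage at least
$b-2\lambda(v)$. Summing gives (i) and (ii). In (iii), each end of $P$
loses at most $2$ for a missing bulk, $\frac12$ for $\lambda$, and $2$
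for an incomplete passage. A path within one ring has capacity at
least $-3$.
\end{proof}

The next lemma shows that many boundary paths can be kept nearly
straight at the same time. A family of paths, each assigned to a face
along whose boundary it runs, is \emph{laminar} if any two paths
assigned to the same face are nested or share no link.

\begin{lemma}\label{lem:straight}
Consider bounds that have a debt function of total value $K$. Let $D'$
be a biconnected subgraph of $D$, and let $\Pi$ be a laminar family of
paths on faces of $D'$. If some potential satisfies the bounds on
$D'$, then some potential satisfies them with $|\rot(\pi)|\le K+18$
for all $\pi\in\Pi$.
\end{lemma}
\begin{proof}
Put $L=K+18$. The condition $|\rot(\pi)|\le L$ is a pair of difference
constraints, which we represent by a new link between the ends of
$\pi$. In the drawing given by $\rot_0$, draw this link inside the
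face, close to $\pi$, meeting $\pi$ at both ends at an angle below
$45^\circ$. Its rotation differs from $\rot_0(\pi)$ by at most~1. As
$\Pi$ is laminar, the new links can be drawn without crossings.

Suppose that there is a negative cycle. It consists of $j\ge1$ new
links, belonging to suitably directed paths $\pi_1,\dots,\pi_j$, and
of directed, possibly trivial, paths $P_1,\dots,P_j$ in $D'$.
Negativity means that
\[
jL+\sum_i\capa(P_i)<\sum_i\rot_0(\pi_i)+\sum_i\rot_0(P_i).
\]
The cycle is drawn as a simple closed curve, and it turns by at least
$-2$ at each of the at most $2j$ ends of new links. So the right-hand
side is at most $4+j+4j\le9j$. By Lemma~\ref{lem:cap}(iii), the
left-hand side is at least $jL-K-9j\ge9j$, a contradiction.
\end{proof}

\subsection{The Rotations of $st$-Graphs}

Fix a block $B$ that is not a bridge, and put
$\lambda_G(v)=(\deg_G(v)-3)/2$ for its vertices. Let $\mathcal R$ be a
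restricted representation of an $st$-graph that occurs in the
composition of $B$. Its \emph{standard bounds} are as follows. An edge
with $\beta$ bends gets the interval $[-u,u]$, where $u=\beta$ if the
edge is inflexible and $u=\max\{\beta,1\}$ otherwise. We set
$m(c)=\alpha(c)$ at restricted vertices other than the poles and
$m(c)=1$ elsewhere. Every representation within these bounds is
restricted and costs no more than $\mathcal R$.

With all thicknesses equal to $1$ and $\lambda=\lambda_G$, assigning
$1$ to critical edges and $0$ to all others is a debt function.
Indeed, restricted vertices have degree~4 in $G$, the sum
$\lambda_G(v)+\lambda_G(w)$ is always at most~$1$, and it is at most
$0$ if neither vertex has degree~4.

The following is a variant of the unwinding lemmas
in~\cite{BKRW,BLR}. Arguing with a saturated path follows~\cite{BRW}.

\begin{lemma}\label{lem:unwind}
Let $\mathcal R$ be a restricted representation of type
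$(\sigma,\tau,\rho)$ of an $st$-graph containing $k'$ critical edges
of $G$, and let $\theta=\lceil\lambda_G(s)+\lambda_G(t)\rceil-k'$. For
every integer $\rho'$ in
\[
I(\rho)=\bigl[\min\{\rho,\ \sigma+\tau-2-\theta\},\
\max\{\rho,\theta\}\bigr]
\]
there is a restricted representation of type $(\sigma,\tau,\rho')$
that costs no more than $\mathcal R$.
\end{lemma}
\begin{proof}
By induction and the symmetry between the poles, it suffices to
increase $\rho$ by~1 when $\rho<\theta$. Call an arc \emph{saturated}
if its rotation equals its capacity under the standard bounds. Let $Y$
be the set of nodes reachable from the ring of $s$ along saturated
arcs. If $Y$ avoids the ring of $t$, raise the potential by~1 outside
$Y$. This respects the bounds, keeps the angles at the poles, and
increases $\rho$ by~1.

Otherwise, let $P$ be a saturated path with the fewest arcs from the
ring of $s$ to the ring of $t$. Lemma~\ref{lem:cap}(ii) and
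integrality give $\rot(P)=\capa(P)\ge\theta$. Close $P$ and the left
boundary by the same curve from $t$ to $s$ through the outer face. The
two closed curves have the same rotation. As the left boundary uses
the leftmost edge at both poles, its turns at $s$ and $t$ are at most
those of $P$. Thus $\rho\ge\rot(P)\ge\theta$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:few}
For each minimum in Fact~\ref{fact:blocks} that is finite, there is a
representation attaining it in which every $st$-graph of the
composition has at most $M=k+26$ bends.
\end{lemma}
\begin{proof}
Take the standard bounds of an optimal representation, and also fix
the angles at the two poles of $B$ by setting $m(c)=\alpha(c)$ there.
Raising $\lambda$ to $\frac12$ at these poles requires at most one
more unit of debt for each of at most eight edge ends. The total debt
is thus at most $k+8$. The ring graph of $B$ is biconnected, and the
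left and right boundaries of the $st$-graphs in the composition form a
laminar family on its faces. Apply Lemma~\ref{lem:straight}.
\end{proof}

\subsection{Rigid Compositions}

A \emph{skeleton instance} consists of a triconnected plane graph $H$
of maximum degree~4, lower bounds $m(c)$, and a non-empty list of
$O(k)$ \emph{options} for each edge. An option is an interval, with
ends of absolute value $O(k)$, together with a price. The task is to
choose one option per edge such that the resulting bounds can be
satisfied and the total price is minimum. We require two properties.
\begin{compactenum}[(S1)]
\item A map of total value $K\in O(k)$ is given that is a debt
function for every choice of options. It is positive on all edges at
some vertex $s$ of the outer face.
\item If we take for each edge the union of its intervals, these sets
have at most $2k+6$ holes in total.
\end{compactenum}

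\begin{theorem}\label{thm:general}
\textsc{OptimalFlexDraw} can be solved in $k^{O(1)}n^2$ time plus the
time for solving skeleton instances with $O(n)$ edges each and
$O(kn^2)$ edges in total. For \textsc{FlexDraw}, all prices are~$0$.
\end{theorem}
\begin{proof}
Bridges are trivial. For every other block and each of its edges we
follow the composition bottom up. For each $st$-graph we compute a
\emph{table} with an entry for each type with at most $M$ bends. We
maintain two invariants. First, every finite entry is at least the
cost of some restricted representation of that type. Second, for each
representation from Lemma~\ref{lem:few}, the entry of the type it
induces is at most the cost it induces. The last table then contains
the values needed in Fact~\ref{fact:blocks}. For single edges the
table is given by the input. Series and parallel compositions are
handled by Fact~\ref{fact:comp}.

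Consider a rigid composition with poles $s,t$ of graphs $G_i$ with
poles $s_i,t_i$ and $k_i$ critical edges. Fix a target type
$(\sigma,\tau,\rho)$. We may assume $\sigma,\tau\le3$, as both poles
have a further edge in the block. Let $G_i$ have type
$(\sigma_i,\tau_i,\cdot)$. If $s_i\notin\{s,t\}$, at least three
skeleton edges meet at $s_i$. This forces $\sigma_i\le2$ and therefore
\begin{equation}\label{eq:deg}
\sigma_i=\deg_{G_i}(s_i)\le\deg_G(s_i)-2.
\end{equation}
The same holds for $\tau_i$. We try all of the constantly many choices
for the embedding of the skeleton and for the thicknesses and angles
at $s$ and $t$.

\emph{The instance.} Let $H$ be the skeleton plus an edge $e_0=st$
that runs along the left boundary and forms angle~1 with it at both
poles. The left boundary has rotation $\rho$ exactly if
$\rot(e_0)=\rho+2$. So $e_0$ gets the single option $\{\rho+2\}$ at
price~$0$. We identify the thick edge of $G_i$ with its left side
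$e_i$, which adds its bulks to the corners on its right. Accordingly,
$m(c)$ is the sum of the bulks in $c$ and either the chosen angle (at
$s$ and $t$) or $1$ (elsewhere). For each finite entry
$(\sigma_i,\tau_i,\rho_i)$ in the table of $G_i$, the edge $e_i$ gets
the interval $I(\rho_i)$ of Lemma~\ref{lem:unwind} as an option, with
the entry as its price. Choices that leave an edge without options are
discarded.

The new entry is the least price over all choices.
Lemma~\ref{lem:unwind} and Fact~\ref{fact:comp} give the first
invariant, and $\rho_i\in I(\rho_i)$ gives the second. Each skeleton
yields $O(k)$ instances, and for each of the $O(n)$ choices of the
initial edge the skeletons have total size $O(n)$.

\emph{Property (S1).} Use the thicknesses $\sigma_i,\tau_i$ for $e_i$
and $1$ for $e_0$. Put $\lambda=\frac12$ at $s,t$ and
$\lambda=\lambda_G$ elsewhere. Then (D1) holds, as $m(v)=\deg_B(v)$
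for $v\ne s,t$. By the definition of $I(\rho_i)$, (D2) holds with
$\debt(e_0)=M+3$, with $\debt(e_i)=k_i+1$ if $e_i$ is incident to $s$
or $t$, and with $\debt(e_i)=k_i$ otherwise.

\emph{Property (S2).} Let $\theta_i$ be the value $\theta$ of
Lemma~\ref{lem:unwind} for $G_i$. A hole of $e_i$ lies above one of
its intervals and below another, so it lies strictly between
$\theta_i$ and $\sigma_i+\tau_i-2-\theta_i$. If there are holes, their
number is therefore at most
\[
\sigma_i+\tau_i-3-2\theta_i\le
2k_i+3+(\sigma_i-\deg_G(s_i))+(\tau_i-\deg_G(t_i)).
\]
By~\eqref{eq:deg}, this is less than $2k_i$ unless $e_i$ is incident
to $s$ or $t$. There are at most six such edges. Each has only one end
at a pole, where its thickness is at most~3 and the degree is at
least~3, so it has at most $2k_i+1$ holes.
\end{proof}

\section{A Subexponential Algorithm for \textsc{FlexDraw}}
\label{sec:subexp}

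A skeleton instance whose prices are all $0$ is a link system on the
ring graph. An edge link gets the union of its intervals and a corner
link gets $[-4,-m(c)]$, both shifted by $-\rot_0$. In this section we
solve arbitrary link systems of size $\ell$ with at most $h\ge2$ holes
in total. We first reduce the size to $h^{O(1)}$ and then apply
separators.

\subsection{Shrinking a Link System}

We solve the relaxation, rejecting if it has no solution, and shift
the sets so that the zero potential solves it. All arc lengths are
then non-negative. We write $\dist$ for the resulting distances. The
ends of links with holes are \emph{terminals}; there are at most $2h$
of them. A system without terminals is solved by the zero potential.

\begin{lemma}\label{lem:prox}
If there is a solution, there is one with all values in $[0,h]$.
\end{lemma}
\begin{proof}
Let $\phi$ be a solution with minimum~$0$. For a set $\Lambda$ of
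positive integers, put
$\phi_\Lambda(p)=|\{i\in\Lambda:i\le\phi(p)\}|$. As elements are added
to $\Lambda$, the difference along any link moves monotonically, in
steps of at most~1, from $0$ to its value under $\phi$. So
$\phi_\Lambda$ always solves the relaxation. Start with
$\Lambda=\emptyset$. As long as the difference along some link is a
hole, it has not reached its final value, and we add an element that
changes it. By monotonicity, each hole causes at most one such step.
We end with a solution $\phi_\Lambda$ with $|\Lambda|\le h$.
\end{proof}

Call a solution \emph{small} if its values on the terminals lie in
$[0,h]$. Suppose that values $\phi$ on the terminals satisfy all links
with holes and $\phi(q)-\phi(p)\le\dist(p,q)$ for all terminals $p,q$.
Then their \emph{envelope}
\[
\phi^*(v)=\min_{p\text{ terminal}}\bigl(\phi(p)+\dist(p,v)\bigr)
\]
agrees with $\phi$ on the terminals and solves the relaxation, so it
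is a solution. It therefore suffices to preserve short distances
between terminals. We adapt the distance-preserving minors of
Krauthgamer et al.~\cite{KNZ} to directed graphs for this purpose.

\begin{lemma}\label{lem:kernel}
In $h^{O(1)}\ell\log^2\ell$ time we can either decide solvability, or
compute a link system that has a small solution if and only if the
given one is solvable. It has size $h^{O(1)}$, at most $h$ holes,
non-negative arc lengths, and at most three links on each face.
\end{lemma}
\begin{proof}
Every solution is constant on each strongly connected component of the
arcs of length~$0$, so we contract these components. We reject if the
set of a resulting loop does not contain $0$, and delete the loops
otherwise. Now no cycle has length~$0$. If no terminal remains, we
accept.

Order the arcs arbitrarily. For each pair of terminals with
$\dist(p,q)<h$, choose the shortest path whose reversed arc sequence
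is lexicographically smallest. It is found by running Dijkstra's
algorithm and backtracking greedily. As no cycle has length~$0$,
exchanging subpaths shows that each subpath is again the
lexicographically smallest shortest path between its ends.

Deleting the arcs of positive length splits each chosen path into at
most $h$ \emph{segments}, some of which may be single nodes. Two
segments visit their common nodes in the same order, since otherwise
there would be a cycle of length~$0$. Hence they intersect in a single
subpath, if at all. Mark the terminals, the ends of the $O(h^3)$
segments, and the ends of their pairwise intersections. These are
$O(h^6)$ nodes. In the union of the chosen paths, every unmarked node
has exactly one incoming and one outgoing arc.

The new system consists of the marked nodes, the links with holes, and
a link with set $[-h,d]$ for each subpath of length $d$ between
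consecutive marked nodes of a chosen path. It is planar. We add links
with set $[-h,h]$ until the underlying simple graph is maximal planar,
and embed parallel links next to each other.

A solution from Lemma~\ref{lem:prox} restricts to a small solution of
the new system. Conversely, a small solution of the new system
satisfies $\phi(q)-\phi(p)\le\dist(p,q)$ for all terminals, with
distances taken in the old system. For $\dist(p,q)<h$ this is enforced
by the chosen path, and otherwise it is automatic. Its envelope thus
solves the old system.
\end{proof}

\subsection{Cutting Along Shortest Paths}

An envelope defines a weighted Voronoi diagram of the terminals.
Following Marx and Pilipczuk~\cite{MP}, we guess a separator of this
unknown diagram.

\begin{lemma}\label{lem:sep}
For a system as produced by Lemma~\ref{lem:kernel}, the existence of a
small solution can be decided in $2^{O(\sqrt h\log h)}$ time.
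\end{lemma}
\begin{proof}
A \emph{spoke} is a triple $(p,x,y)$ of a terminal $p$, an integer
$x\in[0,h]$ and a node $y$. It \emph{prescribes} the value
$x+\dist(p,v)$ for each node $v$ with
$\dist(p,v)+\dist(v,y)=\dist(p,y)$. There are $h^{O(1)}$ spokes.

The algorithm is recursive. A call receives a partial potential, a
component $C$ of the unassigned nodes, and a number $\mu$. It searches
for values on $C$ that satisfy all links with an end in $C$ and put
the terminals of $C$ into $[0,h]$. Initially nothing is assigned and
$\mu=4h$.

If $C$ contains no terminal, only difference constraints remain, and
we solve them directly. Otherwise the call fails if $\mu<1$. If
$\mu\ge1$, we try each set of at most $c\sqrt\mu$ spokes, for a
suitable constant $c$, and assign the prescribed values within $C$. We
discard the set if two prescriptions conflict, a terminal leaves
$[0,h]$, or a link with two assigned ends is not satisfied. Otherwise
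we recurse on each component of the rest of $C$ with $\mu/2$. The call
succeeds if, for some set, all these recursive calls succeed.

Whatever the algorithm finds is a small solution. Its running time
satisfies $T(\mu)\le h^{O(\sqrt\mu)}\,T(\mu/2)$ for $\mu\ge1$ and
$T(\mu)\le h^{O(1)}$ for $\mu<1$, which gives the claimed bound. It
remains to show that it succeeds if a small solution exists.

Let $\phi^*$ be the envelope of such a solution. Every node is
reachable from a terminal along arcs on which $\phi^*$ increases by
exactly the arc length. Choose a spanning forest $F$ of such arcs
whose roots are the terminals. If $y$ has root $p$, then
$\phi^*(y)=\phi^*(p)+\dist(p,y)$, and the path in $F$ from $p$ to $y$
is a shortest path. By the triangle inequality, the spoke
$(p,\phi^*(p),y)$ prescribes only values of $\phi^*$, and it
prescribes them on this whole path.

Let $X$ be the dual graph without the duals of the links of $F$. For a
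set $Z$ of faces, let $W(Z)$ consist of the nodes on these faces and
all their ancestors in $F$.

\smallskip\noindent\emph{Claim. If a connected node set $C$ avoids
$W(Z)$, then all faces incident to $C$ lie in one component of $X-Z$.}
\smallskip

None of these faces is in $Z$. It suffices to connect the two faces on
the sides of any link $a$ with an end in $C$. If $a\notin F$, they are
adjacent in $X$. If $a\in F$, the subtree below $a$ avoids $W(Z)$,
because $W(Z)$ is closed under taking ancestors. Walking around this
subtree leads from one side of $a$ to the other. The walk crosses no
link of $F$ and enters no face of $Z$. This proves the claim.

By Euler's formula, $X$ consists of a spanning tree and fewer than
$2h$ further edges. Mark one end of each further edge, and one face
incident to each terminal. There are at most $4h$ marks. As $X$ has
maximum degree~3, a subgraph with at most $\mu\ge1$ marks contains at
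most $3\mu$ further edges and has treewidth $O(\sqrt\mu)$.

Call a recursive call \emph{good} if its partial potential agrees with
$\phi^*$ and there is a set $Z$ such that $C$ avoids $W(Z)$ and the
component $Y$ of $X-Z$ given by the claim has at most $\mu$ marks. The
first call is good with $Z=\emptyset$. We show by induction that good
calls succeed. This is clear if $C$ has no terminal. Otherwise $Y$ has
a mark, so $\mu\ge1$. There is a set $Z'$ of $O(\sqrt\mu)$ faces such
that each component of $Y-Z'$ has at most $\mu/2$ marks. The spokes
described above for the at most $3|Z'|$ nodes on these faces prescribe
$\phi^*$ on all of $W(Z')$. The algorithm tries this set of spokes. By
the claim, $Z\cup Z'$ shows that all resulting calls are good.
\end{proof}

\begin{theorem}\label{thm:flex}
\textsc{FlexDraw} with at most $k$ critical edges can be solved in
$2^{O(\sqrt k\log k)}\,n^2\log^2n$ time.
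\end{theorem}
\begin{proof}
By (S2), the skeleton instances of Theorem~\ref{thm:general} are link
systems with at most $2k+6$ holes. Lemmas~\ref{lem:kernel}
and~\ref{lem:sep} solve one of size $\ell$ in
$2^{O(\sqrt k\log k)}\ell\log^2\ell$ time. The sizes sum to
$O(kn^2)$.
\end{proof}

A graph with $r$ vertices of degree~4 has at most $4r$ critical edges,
which gives the following.

\begin{corollary}
Whether a 4-planar graph with $r\ge2$ vertices of degree~4 has a
planar orthogonal drawing without bends can be decided in
$2^{O(\sqrt r\log r)}n^2\log^2n$ time.
\end{corollary}

\section{An FPT-Algorithm for \textsc{OptimalFlexDraw}}\label{sec:fpt}

We now consider a skeleton instance $H$ with arbitrary prices. Let $D$
be its ring graph, and let $s$ and $K$ be as in (S1). Call a directed
cycle of $D$ \emph{dangerous} if it is violated for some choice of
options. We first show that the dangerous cycles lie in a subgraph of
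small width, and then optimize over this subgraph.

\subsection{Locating the Dangerous Cycles}

By Lemma~\ref{lem:cap}(i), a dangerous cycle $C$ satisfies
\begin{equation}\label{eq:legs}
\legs(C)\le\debt(C)+3.
\end{equation}
If $\debt(C)=0$, its capacity is non-negative, so $C$ is clockwise. We
treat cycles with and without debt separately. In the following,
\emph{balls} are vertex sets of $H$ defined by the face distance.

\begin{lemma}\label{lem:balls}
We can compute in polynomial time at most $K$ balls, with radii
summing to at most $12K$, whose union $U$ contains all vertices passed
by dangerous cycles of positive debt.
\end{lemma}
\begin{proof}
For an integer $1\le r\le K$, call a ball of radius $4r$ \emph{heavy}
if the edges within it have total debt at least $r$. Let $C$ be
dangerous with debt $r\ge1$. A passage without legs does not change
the face of $H$ on the left of $C$. By~\eqref{eq:legs}, the vertices
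passed by $C$ thus have pairwise face distance at most $r+3\le4r$.
They therefore lie in a heavy ball.

Scan the heavy balls by decreasing radius, and select each one that is
disjoint from those selected before. The values $r$ of the selected
balls sum to at most $K$. Every heavy ball meets a selected ball of at
least the same radius. Tripling the radii of the selected balls hence
covers all heavy balls.
\end{proof}

A \emph{box} is a set $A\subseteq V(H)\setminus\{s\}$ with exactly
three leaving edges. A \emph{rim edge} of $A$ has both ends in $A$ and
lies on a common face with a leaving edge. An edge is \emph{relevant}
if it is a rim edge of some box or has both ends in $U$. The relevant
edges can be found in polynomial time by trying all triples of edges.
Let $D'$ consist of all rings and the links of the relevant edges.

\begin{lemma}\label{lem:relevant}
Every dangerous cycle lies in $D'$.
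\end{lemma}
\begin{proof}
By Lemma~\ref{lem:balls}, we only need to consider a cycle $C$ without
debt. It is clockwise, has at most three legs, and avoids the ring of
$s$. Two passages through the same ring would occur at a vertex of
degree~4 and have two legs each. Hence $C$ corresponds to a simple
clockwise cycle of $H$, and its legs are the edge ends on the outside.

Let $A$ be the set of vertices on or inside this cycle. As $s$ is on
the outer face, $s\notin A$. Every edge leaving $A$ is a leg, and
there are at least three such edges because $H$ is triconnected. So
$A$ is a box and all legs leave $A$. The face on the left of an edge
of $C$ is incident to a leg of the next passage that has legs. Thus
all edges of $C$ are rim edges of $A$.
\end{proof}

\begin{lemma}\label{lem:width}
The graph $D'$ has a carving of width $O(k)$.
\end{lemma}
\begin{proof}
Every cut of $H$ has at least three edges. Hence each box and its
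complement are connected. Moreover, any two boxes $A,A'$ are nested or
disjoint. Otherwise $A\cap A'$, $A\setminus A'$, $A'\setminus A$ and
the complement of $A\cup A'$ are non-empty. Submodularity of the cut
function then shows that $A\cap A'$ and $A\setminus A'$ have exactly
three leaving edges each. So $A$ has an even number of leaving edges,
a contradiction.

Let $A$ be a box or $V(H)$. We obtain a plane graph $H_A$ of maximum
degree~4 by contracting each maximal box properly contained in $A$
and, if $A\ne V(H)$, contracting the complement of $A$ to a vertex
$o$. Contraction does not increase face distances.

Consider a rim edge $e$ of a box $A'$ that survives in $H_A$ and is
not incident to $o$. Then $A'$ meets $A$ and is not properly contained
in it, so $A\subseteq A'$. Hence $e$ lies on a face with a vertex
outside $A$, and in $H_A$ both its ends are within face distance~1 of
$o$. Together with Lemma~\ref{lem:balls}, this shows that the ends of
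all relevant edges of $H_A$ are covered by at most $K+1$ balls whose
radii sum to at most $12K+1$.

Any two vertices in a component of the relevant edges of $H_A$ are
joined by a chain of distinct such balls in which consecutive balls
intersect or are adjacent. Their face distance is thus $O(K)$ in
$H_A$, and therefore also in the component itself. By
Section~\ref{sec:width}, $H_A$ has a carving in which each cut
contains $O(K)$ relevant edges.

We glue these carvings together. For each maximal box $A'$ in $A$, we
remove the leaf for $A'$ from the carving of $H_A$ and the leaf for
$o$ from that of $H_{A'}$, and join their neighbors. This gives a
carving of $H$ each of whose cuts is a cut in one of the original
carvings. Replacing the vertices by their rings increases the width by
at most a constant.
\end{proof}

\subsection{Choosing the Options}

\begin{lemma}\label{lem:dp}
A skeleton instance of size $\ell$ can be solved in
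$2^{O(k\log k)}\ell^{O(1)}$ time.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:relevant}, a choice of options is feasible if and
only if no block of $D'$ contains a violated cycle. An edge whose link
lies on no cycle of $D'$ thus takes its cheapest option, and the
blocks can be treated independently.

Let $D''$ be a block that contains a cycle. We need a potential on
$D''$ that respects the lower bounds on the angles and minimizes the
total price, where each edge link pays for the cheapest option
containing its rotation. Each ring lies within one block, so every
link has only $O(k)$ admissible rotations.

Compute a carving of $D''$ of minimum width in which both sides of
every cut are connected. Its width is $O(k)$ by
Lemma~\ref{lem:width}. Rooting it at the midpoint of a tree edge gives
a hierarchy of node sets. For each proper subset $A$ in the hierarchy,
the links leaving $A$ form a simple cycle of the dual. Every face $f$
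on this cycle is bounded by exactly two of these links. Their ends in
$A$ are joined by the path $\pi_{A,f}$ in which the boundary of $f$
meets $A$. Since the sets $A$ are nested or disjoint, the non-trivial
paths $\pi_{A,f}$ form a laminar family. Applying
Lemma~\ref{lem:straight} to an optimal choice of options gives an
optimal potential with $|\rot(\pi_{A,f})|\le K+18$ for all $A$ and
$f$.

A \emph{state} of $A$ assigns a rotation in this range to each of the
$O(k)$ paths $\pi_{A,f}$. There are $2^{O(k\log k)}$ states. A state
determines, up to a common shift, the potential on the ends in $A$ of
all leaving links. For each state we compute the minimum price of the
links within $A$, over all potentials that induce this state and a
state on every set below $A$.

This is trivial for single nodes. Let $A$ have the children $A_1$ and
$A_2$. As $A$ is connected, some link joins them. We try all pairs of
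states of $A_1$ and $A_2$ and all admissible rotations of this link.
Such a choice fixes the relative shift. It therefore determines the
rotations of all links between $A_1$ and $A_2$ and of all paths
$\pi_{A,f}$. We discard the choice if one of these is out of range,
and otherwise update the entry of the resulting state. The root, which
has only the empty state, receives the optimum.
\end{proof}

\begin{theorem}\label{thm:opt}
\textsc{OptimalFlexDraw} with monotone cost functions and at most $k$
critical edges can be solved in $2^{O(k\log k)}n^{O(1)}$ time.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:dp} to the skeleton instances of
Theorem~\ref{thm:general}.
\end{proof}

In particular, the convexity assumption of~\cite{BRW} can be dropped.

\begin{corollary}
\textsc{OptimalFlexDraw} with monotone cost functions is solvable in
polynomial time if the first bend is free on every edge with an
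endpoint of degree~4.
\end{corollary}

\section{Conclusion}

Under ETH, the best possible exponent in the dependence on $k$ lies
between the orders $\sqrt k$ and $\sqrt k\log k$ for
\textsc{FlexDraw}, and between $k$ and $k\log k$ for
\textsc{OptimalFlexDraw}. We were not able to close these gaps, and we
leave open whether running times $2^{O(\sqrt k)}n^{O(1)}$ and
$2^{O(k)}n^{O(1)}$ are possible. In the first algorithm the logarithm
pays for naming a spoke, and in the second for storing the rotation of
a boundary path. Moreover, our lower bound for
\textsc{OptimalFlexDraw} uses non-convex costs, so it does not exclude
a subexponential algorithm for convex costs.

\begin{thebibliography}{99}

\bibitem{BKRW} Bläsius, T., Krug, M., Rutter, I., Wagner, D.:
Orthogonal graph drawing with flexibility constraints. Algorithmica 68
(2014)

\bibitem{BLR} Bläsius, T., Lehmann, S., Rutter, I.: Orthogonal graph
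drawing with inflexible edges. Comput. Geom. 55 (2016). Section
numbers refer to arXiv:1404.2943

\bibitem{BRW} Bläsius, T., Rutter, I., Wagner, D.: Optimal orthogonal
graph drawing with convex bend costs. ACM Trans. Algorithms 12 (2016).
arXiv:1204.4997

\bibitem{Bod} Bodlaender, H.L.: A partial $k$-arboretum of graphs with
bounded treewidth. Theor. Comput. Sci. 209 (1998)

\bibitem{CFK} Cygan, M., Fomin, F.V., Kowalik, {\L}., Lokshtanov, D.,
Marx, D., Pilipczuk, M., Pilipczuk, M., Saurabh, S.: Parameterized
Algorithms. Springer (2015)

\bibitem{DLV} Di~Battista, G., Liotta, G., Vargiu, F.: Spirality and
optimal orthogonal drawings. SIAM J. Comput. 27 (1998)

\bibitem{DDLMO} Di~Giacomo, E., Didimo, W., Liotta, G., Montecchiani,
F., Ortali, G.: On the parameterized complexity of bend-minimum
orthogonal planarity. In: GD 2023. arXiv:2308.13665

\bibitem{DLM} Di~Giacomo, E., Liotta, G., Montecchiani, F.: Sketched
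representations and orthogonal planarity of bounded treewidth graphs.
In: GD 2019. arXiv:1908.05015

\bibitem{DL} Didimo, W., Liotta, G.: Computing orthogonal drawings in
a variable embedding setting. In: ISAAC 1998

\bibitem{GJS} Garey, M.R., Johnson, D.S., Stockmeyer, L.: Some
simplified NP-complete graph problems. Theor. Comput. Sci. 1 (1976)

\bibitem{GT} Garg, A., Tamassia, R.: On the computational complexity
of upward and rectilinear planarity testing. SIAM J. Comput. 31 (2001)

\bibitem{IPZ} Impagliazzo, R., Paturi, R., Zane, F.: Which problems
have strongly exponential complexity? J. Comput. Syst. Sci. 63 (2001)

\bibitem{JKK} Jansen, B.M.P., Khazaliya, L., Kindermann, P., Liotta,
G., Montecchiani, F., Simonov, K.: Upward and orthogonal planarity are
W[1]-hard parameterized by treewidth. In: GD 2023. arXiv:2309.01264

\bibitem{KMW} Klein, P.N., Mozes, S., Weimann, O.: Shortest paths in
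directed planar graphs with negative lengths: A linear-space
$O(n\log^2n)$-time algorithm. ACM Trans. Algorithms 6 (2010)

\bibitem{KNZ} Krauthgamer, R., Nguyen, H.L., Zondiner, T.: Preserving
terminal distances using minors. SIAM J. Discrete Math. 28 (2014)

\bibitem{MP} Marx, D., Pilipczuk, M.: Optimal parameterized algorithms
for planar facility location problems using Voronoi diagrams. In: ESA
2015

\bibitem{MN} Miller, G.L., Naor, J.: Flow in planar graphs with
multiple sources and sinks. SIAM J. Comput. 24 (1995)

\bibitem{Ort} Ortali, G.: Linear-time FPT rectilinear planarity
testing of series-parallel graphs. arXiv:2610.37018 (2026)

\bibitem{RNN} Rahman, M.S., Nishizeki, T., Naznin, M.: Orthogonal
drawings of plane graphs without bends. J. Graph Algorithms Appl. 7
(2003)

\bibitem{ST} Seymour, P.D., Thomas, R.: Call routing and the
ratcatcher. Combinatorica 14 (1994)

\bibitem{Tam} Tamassia, R.: On embedding a graph in the grid with the
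minimum number of bends. SIAM J. Comput. 16 (1987)

\bibitem{TSB} Thilikos, D.M., Serna, M.J., Bodlaender, H.L.:
Constructive linear time algorithms for small cutwidth and
carving-width. In: ISAAC 2000

\end{thebibliography}
\end{document}
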